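\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\eee}{\mathbf e}
\newcommand{\fff}{\mathbf f}
\newcommand{\bV}{\mathbf V}
\newcommand{\ot}{\otimes}
\newcommand{\otc}{\otimes\cdots\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ttrace}{trace}
\DeclareMathOperator{\bond}{bond}
\newcommand{\bbond}{\underline{\operatorname{bond}}}

\begin{document}

\title[On the bond dimension of limits of tensor network states]{On the bond dimension of limits of\\ tensor network states}
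\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Landsberg, Qi and Ye showed that a limit of tensor network states can require a larger bond dimension than the states approaching it. We show that it can require a polynomially larger one. On a loop, a GHZ state together with one maximally entangled pair has border bond dimension of order $\eee$ and bond dimension of order $\eee^{4/3}$, with arbitrary complex tensors allowed at each vertex. The same separation holds for qubits, and for PEPS on long tori of any width. When one edge of a long loop is much thinner than the others, we determine up to a factor of six how far the bonds must be enlarged to capture all limits. Consequences include a polynomial gap between width and border width of noncommutative trace algebraic branching programs, and a new upper bound for the subrank of iterated matrix multiplication. The proofs rest on an inequality, obtained from generic initial subspaces, that holds for tensor network states and fails on their Zariski closure.
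\end{abstract}

\maketitle

\section{Introduction}

\subsection{Origin of the problem}
A tensor network describes a state of many particles by small tensors placed at the vertices of a graph. The cost of the description is governed by the dimension of the spaces attached to the edges, the \emph{bond dimension}. In practice one fixes the bond dimension and minimizes an energy, or a distance, over the resulting set of states.

Answering a question of Grasedyck, Landsberg, Qi and Ye \cite{LQY} proved that this set need not be closed when the graph has a cycle. A minimizing sequence may therefore leave the set in the limit, while its vertex tensors diverge; see \cite{BLF}. One might hope that a modest enlargement of the bonds always recovers the missing limits. If it does not, then limits are a substantially more economical description of states than exact networks, a possibility pursued in \cite{CLVW,CGSW}. We show that no enlargement by a constant factor suffices.

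\subsection{Definitions and notation}
We use the notation of \cite{LQY}. Let $\Gamma$ be a connected graph. Attach a nonzero finite-dimensional complex vector space $V_j$ to each vertex $v_j$ and a space $E_s$ of dimension $\eee_s$ to each edge, and put $\bV=\bigotimes_jV_j$. Orient the edges, choose tensors
\[
T_j\in V_j\ot\bigotimes_{s\in in(j)}E_s\ot\bigotimes_{s\in out(j)}E_s^*,
\]
and contract along every edge. The tensors obtained in this way form the set $TNS(\Gamma,\vec\eee,\bV)\subset\bV$, and we call the collection $(T_j)$ a \emph{representation} of its contraction. The Zariski and Euclidean closures of this set agree. A vertex $v_j$ is \emph{supercritical} if $\dim V_j$ is at least the product of the $\eee_s$ over the edges at $v_j$.

\begin{definition}[\cite{CLVW}]
The \emph{bond dimension} $\bond(T)$ of $T\in\bV$ is the least $\eee$ such that $T\in TNS(\Gamma,(\eee,\dots,\eee),\bV)$. The \emph{border bond dimension} $\bbond(T)$ is the least $\eee$ such that $T$ lies in the closure of this set.
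\end{definition}

\begin{example}\label{state}
Let $m,Q,\mu\ge1$ and let $\Gamma$ be the loop with vertices $v_0,v_1,\dots,v_{m+1}$. Let $V_0$ and $V_{m+1}$ have a basis $x_{ab}$, and let $V_1,\dots,V_m$ have a basis $y_a$, where $1\le a\le Q$ and $1\le b\le\mu$. Put
\[
G(m,Q,\mu)=\sum_{a=1}^Q\sum_{b=1}^\mu x_{ab}\ot y_a^{\ot m}\ot x_{ab}.
\]
This is a Greenberger--Horne--Zeilinger (GHZ) state with $Q$ levels shared by all the vertices, together with a maximally entangled pair with $\mu$ levels shared by the neighbors $v_{m+1}$ and $v_0$. We call the edge joining these two vertices the \emph{closing edge}.
\end{example}

\subsection{A quantitative form of Grasedyck's question}
The theorem of \cite{LQY} says that $\bond(T)>\bbond(T)$ can occur. The next question, discussed by Christandl, Gesmundo, Stilck Fran\c{c}a and Werner \cite{CGSW}, is:

\smallskip

\emph{How much larger than $\bbond(T)$ can $\bond(T)$ be?}

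\smallskip

On a loop one has $\bond(T)\le\bbond(T)^2$, see \cite{BIMPS,CGSW}. In the other direction, the three-level GHZ state on a triangle has $\bbond=2$ and $\bond=3$ \cite{CLVW}, and the examples of Bl\"aser, Ikenmeyer, Mahajan, Pandey and Saurabh \cite{BIMPS} satisfy $\bbond<\bond\le2\,\bbond$. Unbounded gaps appear if all the vertex tensors are required to be equal \cite{PVWC,MiSh,CGSW}, but the states used there have bounded bond dimension once that requirement is dropped. As far as we know, the literature does not exclude an inequality $\bond\le C\,\bbond$ with an absolute constant $C$. As explained in \cite{CGSW}, the obstacle is that the usual lower bounds are semicontinuous, and so bound $\bbond$ as well.

\begin{theorem}\label{main}
Let $p\ge1$ and let $T=G(p^2,p^4,p^2)$, on the loop with $p^2+2$ vertices. Then
\[
p^3\le\bbond(T)\le2p^3
\qquad\text{and}\qquad
\tfrac13p^4\le\bond(T)\le p^4.
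\]
In particular $\bond(T)\ge\frac18\,\bbond(T)^{4/3}$.
\end{theorem}

Thus $T$ has no best approximation of bond dimension $\eee$ for any $\eee$ in the range $2p^3\le\eee<p^4/3$.

For a general network, let $\lambda(\Gamma,\vec\eee,\bV)$ be the least positive integer $\lambda$ such that
\[
\overline{TNS(\Gamma,\vec\eee,\bV)}\subset TNS(\Gamma,\lambda\vec\eee,\bV).
\]

\begin{theorem}\label{graphs}
Let $m\ge1$. Suppose $\Gamma$ contains a cycle of length at least $m+2$ whose vertices are supercritical, and on which $m+1$ consecutive vertices $v_0,\dots,v_m$ have valence two. Let the edge at $v_0$ not leading to $v_1$ have dimension $\fff$, and let all other edges have dimension $\eee\ge\max\{\fff,2\}$. Then
\[
\lambda(\Gamma,\vec\eee,\bV)\ge\tfrac16\left\lfloor\min\{\fff,\ (\eee/2)^{1/3},\ m^{1/2}\}\right\rfloor.
\]
If moreover $\Gamma$ is a loop, $\eee\ge2\fff^3$ and $m\ge\fff^2$, then $\fff/6\le\lambda(\Gamma,\vec\eee,\bV)\le\fff$.
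\end{theorem}

The upper bound $\fff$ comes from cutting the loop open at its thinnest edge. In this range, no way of removing limits does better by more than a constant factor.

The separation does not depend on large spaces $V_j$, or on vertices of valence two. The next statement concerns matrix product states when $h=1$, and projected entangled pair states (PEPS) on cylinders and tori when $h>1$.

\begin{theorem}\label{tori}
Let $\eee\ge2$, $h\ge1$ and $N\ge8\eee^{3h}$. Let $\Gamma$ be the Cartesian product of a loop with $N$ vertices and a chain or loop with $h$ vertices, and let $V_j=\BC^2$ for all $j$. Then there is a tensor $T\in\bV$ with
\[
\bbond(T)\le\eee\qquad\text{and}\qquad\bond(T)\ge16^{-1/h}\,\eee^{4/3}.
\]
\end{theorem}

The limits we use are a variant of a classical degeneration of matrix multiplication, recalled in \S\ref{loops}. The new ingredient is the lower bound, Theorem \ref{inequality}.

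\subsection{Connections to complexity theory}
A basic problem of geometric complexity theory \cite{MS} is to decide how much computational power is gained by passing to closures. For noncommutative algebraic branching programs with one source and one sink nothing is gained, by a theorem of Nisan \cite{Nisan}. For the trace model, Forbes expected and \cite{BIMPS} proved that something is gained. A homogeneous noncommutative polynomial is a tensor, and its width in the trace model is its bond dimension on a loop. So Theorem \ref{main} shows that the gain is polynomial: the polynomial
\[
\sum_{a=1}^{p^4}\sum_{b=1}^{p^2}x_{ab}\,y_a^{\,p^2}\,x_{ab}
\]
has border width $\Theta(p^3)$ and width $\Theta(p^4)$.

The \emph{subrank} of the iterated matrix multiplication tensor $(X_0,\dots,X_{m+1})\mapsto\ttrace(X_{m+1}\cdots X_0)$, for matrices of size $\eee$, is the largest $Q$ with $\bond(G(m,Q,1))\le\eee$. For fixed $m$ it is $\eee^{2-o(1)}$ \cite{Strassen,VC}. Chang, Gesmundo and Zuiddam \cite{CGZ} place the border subrank between $\eee^2/m$ and $\frac{m+2}{2m+2}\eee^2+O(m)$. We show in Corollary \ref{subrank} that the subrank is at most $4\eee+4\eee^2/m$.

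\section{GHZ states on loops}\label{loops}

Number the edges of the loop in Example \ref{state} so that $E_j$ lies between $v_{j-1}$ and $v_j$, and $E_0=E_{m+2}$ is on the closing edge. A representation of a tensor assigns a linear map $X_j(\alpha):E_j\to E_{j+1}$ to each basis vector $\alpha$ of $V_j$, in such a way that the coefficient of $\alpha_0\otc\alpha_{m+1}$ is
\begin{equation}\label{trace}
\ttrace\bigl(X_{m+1}(\alpha_{m+1})\cdots X_1(\alpha_1)X_0(\alpha_0)\bigr).
\end{equation}
We say that the representation has \emph{format} $(k,D)$ if $\dim E_0\le k$ and $\dim E_j\le D$ for $1\le j\le m+1$.

For instance, $G(m,Q,\mu)$ has a representation of format $(\mu,Q)$: the closing edge carries the index $b$ and the other edges carry $a$. The following fact is well known, see \cite{BIMPS,CGSW}.

\begin{proposition}\label{cut}
A limit of tensors with representations of format $(k,D)$ has a representation of format $(1,kD)$.
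\end{proposition}

\begin{proof}
By \eqref{trace}, each flattening $(V_0\otc V_{j-1})^*\to V_j\otc V_{m+1}$ factors through $\Hom(E_0,E_j)$. It therefore has rank at most $kD$, and this persists in the limit. Every tensor has a representation on the chain $v_0,\dots,v_{m+1}$ whose bond dimensions are the ranks of these flattenings \cite{Nisan}.
\end{proof}

The next degeneration uses the quadratic weights introduced by Strassen \cite{Strassen} for the triangle and extended to longer loops in \cite{VC,CGZ}. We arrange it so that very little has to cross the closing edge, which leaves room there for the entangled pair.

\begin{proposition}\label{degeneration}
For $r,n\ge1$, the tensor $G(m,rn,\mu)$ is a limit of tensors with representations of format $(r\mu,\ n+m(r-1))$.
\end{proposition}

\begin{proof}
Write the index $a$ as a pair $(c,\theta)$ with $0\le c<n$ and $0\le\theta<r$. Give $E_0$ a basis $w_{\theta b}$, and give each other $E_j$ a basis $z_i$ with $0\le i<n+m(r-1)$. Let $[w\mapsto z]$ denote the matrix unit that sends the basis vector $w$ to $z$ and kills the other basis vectors. For $t\ne0$ let $G_t$ be the tensor represented by
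\begin{align*}
X_0(c,\theta,b)&=t^{2\theta c}\,[w_{\theta b}\mapsto z_c],\\
X_j(c,\theta)&=t^{\theta^2}\,[z_{c+(j-1)\theta}\mapsto z_{c+j\theta}],\qquad1\le j\le m,\\
X_{m+1}(c,\theta,b)&=t^{-2\theta c-m\theta^2}\,[z_{c+m\theta}\mapsto w_{\theta b}].
\end{align*}
Choose an index at each vertex, marking the one at $v_j$ with a subscript $j$. The trace \eqref{trace} vanishes unless consecutive matrix units match. If they match, then $b_0=b_{m+1}$, the numbers $\theta_0$ and $\theta_{m+1}$ have a common value $\theta$, and
\[
c_{m+1}+m\theta=c_0+\theta_1+\cdots+\theta_m.
\]
The trace is then a power of $t$, with exponent
\[
2\theta(c_0-c_{m+1})-m\theta^2+\sum_{j=1}^m\theta_j^2=\sum_{j=1}^m(\theta_j-\theta)^2.
\]
This is nonnegative, and is zero exactly when all $\theta_j$ equal $\theta$. When they do, the matrix units match exactly when all the $c_j$ are equal and $b_0=b_{m+1}$. Hence $\lim_{t\to0}G_t=G(m,rn,\mu)$.
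\end{proof}

\section{Spaces of matrices}\label{matrices}

Let $U$ and $E$ be finite-dimensional vector spaces and let $u_1,\dots,u_k$ be an ordered basis of $U$. For a subspace $S\subset\Hom(U,E)$ and $i\ge0$, put
\[
S_i=\{f\in S\mid f(u_l)=0\text{ for all }l\le\min\{i,k\}\}.
\]
Thus $S_0=S$, and $S_i=0$ for $i\ge k$. Put
\[
F_i(S)=\{f(u_{i+1})\mid f\in S_i\}\subset E\qquad\text{for }0\le i<k,
\]
and set $F_i(S)=E$ for $i<0$ and $F_i(S)=0$ for $i\ge k$. Then
\begin{equation}\label{steps}
\dim F_i(S)=\dim S_i-\dim S_{i+1}\qquad\text{for all }i\ge0.
\end{equation}
Call the basis \emph{general for $S$} if each $\dim S_i$ takes its minimum value over all bases. Such bases form a nonempty Zariski open subset of the irreducible variety of all bases. So one basis can be chosen general for any finite list of subspaces, even when their target spaces $E$ differ.

\begin{lemma}\label{nested}
Suppose the basis is general for $S$. If $i\ge0$ and $f\in S_i$, then $f(U)\subset F_{i-1}(S)$. In particular $F_i(S)\subset F_{i-1}(S)$ for all $i\in\BZ$.
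\end{lemma}

\begin{proof}
The first assertion is trivial for $i=0$ and for $i\ge k$, so let $1\le i<k$. Fix $u\in U$ and define
\[
\rho_t:S\to E^{\oplus i},\qquad g\mapsto\bigl(g(u_1),\dots,g(u_{i-1}),g(u_i+tu)\bigr).
\]
For all but finitely many $t$, replacing $u_i$ by $u_i+tu$ gives another basis of $U$. For those $t$, generality shows that the rank of $\rho_t$ is at most the rank $c$ of $\rho_0$.

Choose $g_1,\dots,g_c\in S$ such that the $\rho_0(g_l)$ form a basis of the image of $\rho_0$. Put $z=(0,\dots,0,f(u))$, so that $\rho_t(f)=tz$. Suppose $z$ is not in the image of $\rho_0$. Then $\rho_t(g_1),\dots,\rho_t(g_c),z$ are independent for $t=0$, hence for all but finitely many $t$. For $t\ne0$ they all lie in the image of $\rho_t$, which is a contradiction.

So $z=\rho_0(g)$ for some $g\in S$. This says that $g\in S_{i-1}$ and $f(u)=g(u_i)\in F_{i-1}(S)$. The second assertion follows by taking $u=u_{i+1}$.
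\end{proof}

Now let $L=L^1\oplus\cdots\oplus L^Q$ be a quotient of $S$. The filtration $S_i$ induces one on $L$. The next lemma says that when $Q$ is large compared with $\dim E$, the induced filtration is far from being compatible with the direct sum.

\begin{lemma}\label{key}
Let $\dim E\le D$, let $S\subset\Hom(U,E)$ be a subspace, and let
\[
\pi:S\to L=L^1\oplus\cdots\oplus L^Q
\]
be a linear surjection, where $\dim L^a=\mu$ for all $a$. Suppose the basis of $U$ is general for $K=\ker\pi$ and for each $S^a=\pi^{-1}(L^a)$. Put
\[
A_i=\pi(S_i),\qquad B_i=\bigoplus_{a=1}^Q(A_i\cap L^a).
\]
Then for every integer $s\ge1$,
\[
\sum_{i\ge0}(\dim A_i-\dim B_i)\ \ge\ s\bigl(Q\mu-D(\mu+s)\bigr).
\]
\end{lemma}

\begin{proof}
Write $\nu_i=\dim F_i(K)$, so that $0\le\nu_i\le D$ for all $i\in\BZ$.

We first claim that
\begin{equation}\label{shift}
F_i(S^a)\subset F_{i-\mu}(K)\qquad\text{for all $a$ and all }i\in\BZ.
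\end{equation}
Indeed, $F_l(K)\subset F_l(S^a)$ for all $l$, with equality for $l<0$. By \eqref{steps}, the codimensions of these inclusions add up to $\dim S^a-\dim K=\mu$. So equality holds for at least one of the $\mu+1$ integers $l$ with $i-\mu\le l\le i$. For that $l$, Lemma \ref{nested} gives
\[
F_i(S^a)\subset F_l(S^a)=F_l(K)\subset F_{i-\mu}(K).
\]

For $i\ge0$ let $P_i=\sum_a(S^a)_i$. We have $K_i\subset P_i\subset S_i$, so $P_i\cap K=K_i$. Also $\pi((S^a)_i)=A_i\cap L^a$, so $\pi(P_i)=B_i$. Therefore
\[
\dim P_i=\dim B_i+\dim K_i.
\]
By Lemma \ref{nested} and \eqref{shift}, every element of $(S^a)_i$ has its image in $F_{i-1-\mu}(K)$. This space does not depend on $a$, so the same is true of every element of $P_i$.

Evaluate the elements of $P_i$ on the vectors $u_l$ with $i<l\le\min\{i+s,k\}$. By the last paragraph, this linear map has rank at most $s\nu_{i-1-\mu}$. Its kernel lies in $S_{i+s}$, which has dimension $\dim A_{i+s}+\dim K_{i+s}$. By \eqref{steps} we have $\dim K_i-\dim K_{i+s}=\nu_i+\cdots+\nu_{i+s-1}$, and so
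\[
\dim B_i-\dim A_{i+s}\le\sum_{l=0}^{s-1}(\nu_{i-1-\mu}-\nu_{i+l}).
\]
Sum this over $i\ge0$; only finitely many terms are nonzero. For fixed $l$ the right side telescopes to $\nu_{-1-\mu}+\cdots+\nu_{l-1}$, which is at most $(\mu+1+l)D$. Hence
\[
\sum_{i\ge0}\dim B_i-\sum_{i\ge s}\dim A_i\le\sum_{l=0}^{s-1}(\mu+1+l)D.
\]
Finally, $S_l$ has codimension at most $lD$ in $S$, so $\dim A_l\ge Q\mu-lD$. We conclude that
\[
\sum_{i\ge0}(\dim A_i-\dim B_i)\ge\sum_{l=0}^{s-1}\bigl(Q\mu-(\mu+2l+1)D\bigr)=s\bigl(Q\mu-D(\mu+s)\bigr).\qedhere
\]
\end{proof}

\section{Bond dimension}

\begin{theorem}\label{inequality}
If $G(m,Q,\mu)$ has a representation of format $(k,D)$, then for every integer $s\ge1$,
\begin{equation}\label{general}
ms\bigl(Q\mu-D(\mu+s)\bigr)\le kQ\mu.
\end{equation}
In particular, taking $s=\mu$,
\begin{equation}\label{special}
m\mu\,(Q-2D)\le kQ.
\end{equation}
\end{theorem}

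\begin{proof}
Denote the maps of the representation by $X_0(a,b)$, $X_j(a)$ for $1\le j\le m$, and $X_{m+1}(a,b)$. Let $L$ be a space with basis $\ell_{ab}$. Let $L^a$ be the span of $\ell_{a1},\dots,\ell_{a\mu}$, and let $p_a:L\to L^a$ be the projection along the other summands.

For $0\le j\le m$, let $S(j)\subset\Hom(E_0,E_{j+1})$ be the span of all the products
\begin{equation}\label{product}
X_j(a_j)\cdots X_1(a_1)X_0(a_0,b_0).
\end{equation}
Define a linear map $\pi_j:S(j)\to L$ by
\[
\pi_j(f)=\sum_{a,b}\ttrace\bigl(X_{m+1}(a,b)X_m(a)\cdots X_{j+1}(a)\,f\bigr)\,\ell_{ab},
\]
where for $j=m$ the factors between $X_{m+1}(a,b)$ and $f$ are absent. Because the $X_j$ represent $G(m,Q,\mu)$, the map $\pi_j$ sends the product \eqref{product} to $\ell_{a_0b_0}$ if $a_0=\cdots=a_j$, and to zero otherwise. So $\pi_j$ is surjective. Checking on products also shows that, for $1\le j\le m$,
\begin{equation}\label{intertwine}
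\pi_j\bigl(X_j(a)f\bigr)=p_a\bigl(\pi_{j-1}(f)\bigr)\qquad\text{for all }f\in S(j-1).
\end{equation}

Choose a single basis of $U=E_0$ that is general for all the spaces $\ker\pi_j$ and $\pi_j^{-1}(L^a)$. Let $B_i(j)\subset A_i(j)\subset L$ be the spaces that Lemma \ref{key} associates to $\pi_j$, and put
\[
\Phi(j)=\sum_{i\ge0}\dim A_i(j).
\]
Since $A_i(j)=0$ for $i\ge\dim E_0$, we have $0\le\Phi(j)\le kQ\mu$.

Let $1\le j\le m$. If $f\in S(j-1)$ kills the first $i$ basis vectors, then so does $X_j(a)f\in S(j)$. By \eqref{intertwine} it follows that
\[
p_a\bigl(A_i(j-1)\bigr)\subset A_i(j)\cap L^a.
\]
Since the $p_a$ add up to the identity, $A_i(j-1)\subset B_i(j)$. Lemma \ref{key} now gives
\[
\Phi(j)-\Phi(j-1)\ge\sum_{i\ge0}\bigl(\dim A_i(j)-\dim B_i(j)\bigr)\ge s\bigl(Q\mu-D(\mu+s)\bigr).
\]
Adding these inequalities for $j=1,\dots,m$ proves \eqref{general}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
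Here $m=\mu=p^2$ and $Q=p^4=m\mu$. The flattening $V_0^*\to V_1\otc V_{m+1}$ of $T$ has rank $Q\mu=p^6$. This rank is at most $\bbond(T)^2$, so $\bbond(T)\ge p^3$. Proposition \ref{degeneration} with $r=p$ and $n=p^3$ gives $\bbond(T)\le2p^3$.

The representation of format $(\mu,Q)$ gives $\bond(T)\le p^4$. Finally, let $\eee=\bond(T)$. With $k=D=\eee$, inequality \eqref{special} reads $Q(Q-2\eee)\le\eee Q$, so $\eee\ge Q/3$. The last assertion holds because $3\cdot2^{4/3}<8$.
\end{proof}

\begin{corollary}\label{subrank}
If $\bond(G(m,Q,1))\le\eee$, then $Q\le4\eee+4\eee^2/m$.
\end{corollary}

\begin{proof}
Apply \eqref{general} with $\mu=1$, $k=D=\eee$ and $s=\lceil2\eee/m\rceil$. Since $ms\ge2\eee$, we get $Q-\eee(1+s)\le Q/2$. Hence $Q\le2\eee(1+s)\le2\eee(2+2\eee/m)$.
\end{proof}

\begin{example}
The loss on a single edge can be arbitrarily large. By Proposition \ref{degeneration} with $n=rm$, the GHZ state $G(m,r^2m,1)$ is a limit of tensors with representations of format $(r,2rm)$. Suppose the edges other than the closing edge are enlarged by a factor of at most $r/8$, so that $D\le Q/4$. Then \eqref{special} forces the closing edge to grow from $r$ to at least $m/2$, and $m$ may be as large as we like.
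\end{example}

\begin{remark}
Let $\gamma$ be the infimum of the exponents $c$ such that $\bond(T)=O(\bbond(T)^c)$ uniformly over all tensors on all loops. Theorem \ref{main} and Proposition \ref{cut} give $4/3\le\gamma\le2$. We do not determine $\gamma$. Our argument needs long cycles, and it does not decide whether $\bond/\bbond$ is bounded on the triangle.
\end{remark}

\section{Geometric and combinatorial perspective}
This section explains where the argument comes from. It is not used in the proofs.

For a general basis, the spaces $F_i(S)$ are the graded pieces of the generic initial subspace of $S$ for the action of $GL(U)$. Their nesting is the simplest instance of Galligo's theorem that generic initial objects are fixed by a Borel subgroup, see \cite[\S15.9]{Eisenbud}. The proof of Lemma \ref{nested} is the standard argument, going back to Flanders \cite{Flanders}, that at a point of maximal rank in a family of linear maps, the derivative sends the kernel into the image.

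Suppose that every $X_j(\alpha)$ is a matrix unit. A representation of $G(m,Q,\mu)$ is then a layered directed graph with $Q\mu$ distinguished paths, each of which is the only path between its endpoints. The quantity $\Phi(j)$ roughly counts, for each distinguished path, the sources from which its current vertex can be reached. When two distinguished paths merge, each gains a source, and there are only $k$ sources to gain. A count of this kind underlies the bound of Abboud and Bodwin \cite{AB} for source-restricted reachability preservers, and it suggested the shape of \eqref{general}. For arbitrary matrices there are no paths, and contributions may cancel. The filtration by a general basis of $E_0$ takes the place of the set of sources.

The same picture shows why the bound does not pass to the closure. In Proposition \ref{degeneration} the distinguished paths are no longer the only paths between their endpoints; they are only the paths of least weight. The competing paths disappear as $t\to0$, but some of the matrices diverge, so in the limit there are no maps satisfying \eqref{intertwine}.

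\section{Reduction from other graphs to loops}

We first record the choice of parameters that will be used.

\begin{proposition}\label{parameters}
Let $1\le r\le\fff\le\eee$ be integers with $2r^3\le\eee$, and let
\[
G=G\bigl(r^2,\ r\lceil\eee/2\rceil,\ \lfloor\fff/r\rfloor\bigr).
\]
Then $G$ is the limit of the tensors $G_t$ of Proposition \ref{degeneration}, whose representations have format $(\fff,\eee)$. If $G$ has a representation of format $(\lambda\fff,\lambda\eee)$ for a real number $\lambda$, then $\lambda\ge r/6$.
\end{proposition}

\begin{proof}
Put $n=\lceil\eee/2\rceil$, $Q=rn$ and $\mu=\lfloor\fff/r\rfloor$. Then $\fff/2\le r\mu\le\fff$, and
\[
n+r^2(r-1)\le\lceil\eee/2\rceil+\lfloor\eee/2\rfloor=\eee.
\]
This proves the first assertion. For the second, \eqref{special} gives
\[
r^2\mu\,(1-2\lambda\eee/Q)\le\lambda\fff.
\]
Suppose $\lambda<r/6$. Then $2\lambda\eee/Q\le4\lambda/r<2/3$, so the left side exceeds $r^2\mu/3\ge r\fff/6>\lambda\fff$, a contradiction.
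\end{proof}

\begin{proof}[Proof of Theorem \ref{graphs}]
Let $r=\lfloor\min\{\fff,(\eee/2)^{1/3},m^{1/2}\}\rfloor$, put $m'=r^2\le m$, and let $G=G(m',Q,\mu)$ be the tensor of Proposition \ref{parameters}. Let $v_{m+1}$ be the vertex following $v_m$ on the cycle. We have $Q\mu\le\eee\fff$, and every vertex of the cycle has $\dim V_j\ge\eee\fff$. So we may place $G$ on the vertices $v_0,\dots,v_{m'+1}$. Let $T\in\bV$ be the product of $G$ with a fixed nonzero vector at each remaining vertex.

The same construction applied to $G_t$ gives an element of $TNS(\Gamma,\vec\eee,\bV)$. To see this, pass the space $E_0$, which has dimension at most $\fff$, from $v_{m'+1}$ to $v_0$ along the rest of the cycle by identity maps, and use a single dimension on each edge off the cycle. Hence $T\in\overline{TNS(\Gamma,\vec\eee,\bV)}$.

Suppose $T\in TNS(\Gamma,\lambda\vec\eee,\bV)$. At $v_0,\dots,v_{m'+1}$, project $V_j$ onto the subspace used by $G$. At every other vertex, apply a linear form taking the value $1$ on the chosen vector. Then contract all the vertices other than $v_0,\dots,v_{m'}$ to a single vertex. Since $v_0,\dots,v_{m'}$ have valence two, the result is a representation of $G$ on a loop, of format $(\lambda\fff,\lambda\eee)$. Proposition \ref{parameters} gives $\lambda\ge r/6$.

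Under the additional hypotheses we have $r=\fff$, and the upper bound is Proposition \ref{cut}.
\end{proof}

\section{Qubits and tori}

A cylinder of width $h$ and bond dimension $\eee$ can imitate a loop of bond dimension $\eee^h$, if each vertex of the loop is spread over enough columns. Here a \emph{column} is a copy of the factor with $h$ vertices. Its edges are \emph{vertical}, and the edges joining consecutive columns are \emph{horizontal}.

\begin{proof}[Proof of Theorem \ref{tori}]
Put $d=\eee^h$, $r=\lfloor(d/2)^{1/3}\rfloor\ge1$ and $m=r^2$. Take $G$ and $G_t$ from Proposition \ref{parameters} for the format $(d,d)$, and regard all their edge spaces as coordinate subspaces of $\BC^d=(\BC^{\eee})^{\ot h}$.

In the representation of $G_t$, each $X_j(\alpha)$ is a power of $t$ times a matrix unit. For fixed $j$, different $\alpha$ give different matrix units. So we may label $\alpha$ by the pair $(i,i')$ formed by the input and output indices of its matrix unit, and this labeling does not depend on $t$. With $Y_j=\sum_\alpha X_j(\alpha)$, we then have
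\begin{equation}\label{readout}
G_t=\sum_{i_0,\dots,i_{m+1}}\ \Bigl(\prod_{j=0}^{m+1}(Y_j)_{i_{j+1},i_j}\Bigr)\ (i_0,i_1)\ot(i_1,i_2)\otc(i_{m+1},i_0),
\end{equation}
where $i_{m+2}=i_0$. In words, the vertex $v_j$ records the incoming index, applies $Y_j$, and records the outgoing index. We carry out these three steps by a block of consecutive columns. An index consists of $h$ digits in base $\eee$, one on each horizontal edge between two columns.

To record an index, use $c=\lceil\log_2\eee\rceil$ columns. In the $l$-th of them, each vertex passes its digit on unchanged and writes the $l$-th binary digit of it to its own $\BC^2$.

To apply $Y_j$, write it as a product of exactly $3d^2$ matrices of the form $Id+zZ$, with $z\in\BC$ and $Z$ a matrix unit. This is possible for any $d\times d$ matrix: at most $2d^2$ row and column additions make it diagonal, a diagonal matrix is a product of $d$ such factors, and one may pad with $z=0$. Both $Id$ and $Z$ are tensor products of $h$ operators on $\BC^{\eee}$. So $Id+zZ$ is realized by one column, in which a chain of vertical edges of dimension $2\le\eee$ carries the choice between the two summands. Each vertex of this column writes the first basis vector of $\BC^2$.

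Since $m+2\le2d$ and $2c\le d^2$, the number of columns used is
\[
(m+2)(3d^2+2c)\le8d^3\le N.
\]
Add the remaining columns to one of the blocks, as further factors $Id$. By \eqref{readout}, the resulting network has bond dimension at most $\eee$ and represents the image of $G_t$ under injective linear maps, one for each block, that do not depend on $t$. Let $T$ be the image of $G$ under the same maps. Then $\bbond(T)\le\eee$.

Now let $\eee'=\bond(T)$. In a representation of $T$ with bond dimension $\eee'$, contract each block to a single vertex and apply a left inverse of the corresponding injection. This gives a representation of $G$ of format $((\eee')^h,(\eee')^h)$. By Proposition \ref{parameters}, and because $r\ge\frac12(d/2)^{1/3}$,
\[
(\eee')^h\ge\frac{rd}6\ge\frac{d^{4/3}}{12\cdot2^{1/3}}\ge\frac{\eee^{4h/3}}{16}.\qedhere
\]
\end{proof}

\begin{example}
When $h=1$, the matrix $Y_j$ can be absorbed into one of the recording vertices. So a loop of $2(r^2+2)\lceil\log_2\eee\rceil=O(\eee^{2/3}\log\eee)$ qubits already carries a state, with all coefficients $0$ or $1$, that has border bond dimension at most $\eee$ and bond dimension at least $\eee^{4/3}/16$.
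\end{example}

\begin{remark}
The tori in Theorem \ref{tori} have length exponential in their width. Whether a polynomial gap occurs on $L\times L$ lattices remains open.
\end{remark}

\end{document}
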